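# A short proof that idealistic equivalence relations need not be bireducible with orbit equivalence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming analytic determinacy, Calderoni and Motto Ros embedded the Borel orbit equivalence relations with uncountably many orbits into the idealistic analytic equivalence relations with Borel classes that are not classwise Borel isomorphic to an orbit equivalence relation. Köksal, Lichman and Solecki removed the determinacy assumption. We give a short proof in ZFC from a new example, whose classes are determined by one real and one bit. The resulting relations are not even Borel bireducible with orbit equivalence relations.

## 1. Introduction

All equivalence relations are on standard Borel spaces. We write $\le_B$ for Borel reducibility and $\oplus$ for disjoint union. An *orbit equivalence relation* is one induced by a Borel action of a Polish group. A relation is *smooth* if it is Borel reducible to the equality relation $\Delta$ on $2^\omega$, that is, if countably many invariant Borel sets separate its classes.

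An analytic equivalence relation $E$ on $X$ is *idealistic* if one can assign to each class $C$ a ccc $\sigma$-ideal $I_C$ on $C$, with $C\notin I_C$, so that for every Borel $S\subseteq X^2$ the set
$$S_I=\{z\in X:\{y\in[z]_E:(z,y)\in S\}\in I_{[z]_E}\}$$
is Borel. As usual, ccc means that every disjoint family of Borel subsets of $C$ outside $I_C$ is countable.

Two relations are *classwise Borel isomorphic* if there are Borel reductions in both directions that induce mutually inverse maps on classes. Such relations are in particular Borel bireducible.

Let $\mathcal O$ be the class of Borel orbit equivalence relations with uncountably many orbits. Let $\mathcal I$ be the class of idealistic analytic equivalence relations with Borel classes that are not classwise Borel isomorphic to an orbit equivalence relation.

### Previous results

Becker [3] used abelian $p$-groups to define an idealistic analytic relation $E_{\mathbb B}$ with Borel classes. He showed, under $\boldsymbol\Sigma^1_1$-determinacy, that it is not an orbit equivalence relation. Under the same hypothesis, Calderoni and Motto Ros showed that $E_{\mathbb B}\in\mathcal I$ and deduced that $(\mathcal O,\le_B)$ embeds into $(\mathcal I,\le_B)$ [5, Theorem 1.4]. Their proof uses Ulm theory, infinitary logic, effective descriptive set theory, Glimm–Effros dichotomies and Steel forcing.

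Köksal, Lichman and Solecki [10] proved in ZFC that $E_{\mathbb B}$ and a variant of it belong to $\mathcal I$. Together with [5, Theorem 3.2], this gives the embedding theorem in ZFC. They keep the $p$-groups and the outline of Becker's argument. They replace determinacy by computing the exact Borel complexity of sets of trees of given Lusin height and transferring the result to $p$-groups.

The question whether every idealistic equivalence relation is Borel *bireducible* with an orbit equivalence relation is stated as open in [5, Question 1.1]. To my knowledge it has remained open.

### What is new

We prove the following in ZFC.

**Theorem A.** *There is an idealistic analytic equivalence relation $E$ with Borel classes such that $E$ is not Borel, but every orbit equivalence relation $R\le_B E$ is smooth. In particular, $E$ is not Borel bireducible with an orbit equivalence relation.*

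**Theorem B.** *For every $F\in\mathcal O$, the relation $E\oplus F$ is idealistic and analytic, has Borel classes, and is not Borel bireducible with an orbit equivalence relation. For $F_1,F_2\in\mathcal O$,*
$$F_1\le_B F_2\iff E\oplus F_1\le_B E\oplus F_2 .$$
*Hence $(\mathcal O,\le_B)$ embeds into $(\mathcal I,\le_B)$, and $\mathcal I$ contains $2^{\aleph_0}$ pairwise $\le_B$-incomparable relations.*

Theorem B contains [5, Theorem 1.4], and Theorem A answers [5, Question 1.1] negatively.

The simplification comes from the example. Our $E$ splits each class of a smooth relation into at most two pieces. An orbit equivalence relation of this form is smooth, by a Baire category argument (Section 4). That $E$ is idealistic follows from one explicit tree construction (Section 3). The proof uses no $p$-groups, forcing, effective methods or Glimm–Effros dichotomy, and it computes no Borel ranks.

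### Results used without proof

We use these textbook facts from [9].

- A function with Borel graph is Borel (14.12), and injective Borel images of Borel sets are Borel (15.2).
- Orbits of Borel actions of Polish groups are Borel (15.14).
- If $G$ is Polish and $S\subseteq Z\times G$ is Borel, then $\{z:S_z\text{ is meager}\}$ is Borel (16.1).
- The zero–one law: for a continuous action on a Polish space with a dense orbit, every invariant Borel set is meager or comeager (8.46).
- The well-orders form a non-Borel subset of the space $\mathrm{LO}$ of linear orders on $\omega$ (27.12).

We also use two standard theorems, both of which are used in [5] as well.

- **Becker–Kechris** [4, §§5.1–5.2]. Given a Borel action of a Polish group and countably many invariant Borel sets, there is a Polish topology with the same Borel sets in which the action is continuous and the given sets are open.
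- **Silver** [12]. A Borel equivalence relation with uncountably many classes has an uncountable Borel set of pairwise inequivalent points.

The last clause of Theorem B uses the theorem of Adams and Kechris [1], as it does in [5].

## 2. The example

A *digraph* is a binary relation $\to$ on a countable set. If $v\to w$, we call $w$ a *successor* of $v$. Define an increasing sequence of sets of vertices, indexed by the ordinals, by
$$P_\alpha=\Big\{v:\text{every successor of }v\text{ has a successor in }\bigcup_{\beta<\alpha}P_\beta\Big\}.$$
The *rank* $\rho(v)$ is the least $\alpha$ with $v\in P_\alpha$, or $\infty$ if there is none. Here $\infty$ is greater than every ordinal. (If two players alternately move a token along edges, and a player who cannot move loses, then $\rho(v)$ measures how quickly the second player wins from $v$.)

Put $\mu(w)=\min\{\rho(u):w\to u\}$, with $\min\emptyset=\infty$. Then for every ordinal $\alpha$,
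$$\rho(v)\le\alpha\iff \mu(w)<\alpha\text{ for every successor }w\text{ of }v. \tag{1}$$

For $L\in\mathrm{LO}$, let $L^+$ be $L$ with a new greatest element $\top$. For $a\in L^+$, let $|a|$ be the order type of $\{b:b<a\}$ if this set is well-ordered, and $\infty$ otherwise. Put $|L|=|\top|$.

Let $X=\mathrm{LO}\times2^{\omega\times\omega}$. We view $x\in2^{\omega\times\omega}$ as a digraph on $\omega$, with rank function $\rho_x$. Define
$$(L,x)\mathrel E(L',y)\iff L=L'\ \text{ and }\ \big(\rho_x(0)\le|L|\ \Leftrightarrow\ \rho_y(0)\le|L|\big).$$
Thus there are at most two $E$-classes over each $L$, and only one if $|L|=\infty$.

**Lemma 1.** *$E$ is not Borel.*

*Proof.* The vertex $0$ has rank $0$ in the digraph $\emptyset$, and rank $\infty$ in the digraph $\omega\times\omega$. So $(L,\emptyset)\mathrel E(L,\omega\times\omega)$ if and only if $L$ is not a well-order. ∎

## 3. The relation $E$ is idealistic

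Let $G$ be the Polish group of permutations of $\omega$ that fix $0$. It acts continuously on $X$ by relabelling the digraph and leaving $L$ unchanged. Each $G$-orbit lies inside an $E$-class.

**Lemma 2.** *There is a Borel map $\theta:X\to X$ such that:*

*(a) if $z\mathrel E z'$, then $\theta(z)$ and $\theta(z')$ lie in the same $G$-orbit;*

*(b) $\theta(z)\mathrel E z$ for all $z$.*

We replay the game on $x$ with a clock that runs down $L$, and add dummy moves that hide everything about $x$ except the one relevant bit. Padding of this kind is familiar from computable structure theory [2, 8]. We then unfold into a tree with infinite repetition, the standard way to turn bisimilarity into isomorphism.

*Proof.* Let $(L,x)\in X$. The letters $a,b,c$ range over $L^+$.

**The padded digraph.** Let $D$ be the disjoint union of $x$ and the digraph with vertices $p_a,q_a$ and edges
$$p_a\to q_c\to p_c\qquad(c<a).$$
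We compute $\rho$ and $\mu$ in $D$. The vertices of $x$ keep their ranks. By (1), $\rho(p_a)\le\alpha$ if and only if $\rho(p_c)<\alpha$ for all $c<a$. This is the usual recursion for order types, so
$$\rho(p_a)=|a|,\qquad \mu(q_c)=|c|\quad(c<\top).$$

Define a digraph $D^*$ with formal vertices $A(v,a)$ and $B(v,a)$, for $v\in D$ and $a\in L^+$. Its only edges are
$$\begin{aligned}
A(v,a)&\to B(w,a)&&\text{if } v\to w,\text{ or } w=q_c\text{ for some }c<a;\\
B(w,a)&\to A(u,b)&&\text{if } b<a,\text{ and either } w\to u\text{ or }u=p_a .
\end{aligned}$$

Call $A(v,a)$ *low* if $\rho(v)\le|a|$, and *high* otherwise. Its *type* is $(a,\text{low})$ or $(a,\text{high})$ accordingly. The *cut* of $B(w,a)$ is the set
$$J=\{b<a:\mu(w)\le|b|\},$$
and the *type* of $B(w,a)$ is $(a,J)$. The next two claims show that, for fixed $L$, the type of a vertex determines the set of types of its successors, independently of $x$.

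**Claim 1.** *The types of the successors of $B(w,a)$ are exactly $(b,\text{low})$ for $b$ in its cut, and $(b,\text{high})$ for $b<a$ with $|b|\ne\infty$.*

Let $b<a$, so that $A(p_a,b)$ is a successor. If $|b|=\infty$, then $b$ is in the cut and every $A(u,b)$ is low. If $|b|\neq\infty$, then $A(p_a,b)$ is high, because $\rho(p_a)=|a|>|b|$. In this case a low successor $A(u,b)$ exists if and only if $\mu(w)\le|b|$. This proves Claim 1.

**Claim 2.** *The cuts of the successors of $A(v,a)$ are exactly the nonempty sets $J_c=\{b<a:|c|\le|b|\}$ for $c<a$, together with $\emptyset$ if $A(v,a)$ is high.*

The successor $B(q_c,a)$ has cut $J_c$. Conversely, every nonempty cut equals $J_c$, where $c$ is a member of it with $|c|$ least. It remains to see when the empty cut occurs.

If $|a|=\infty$, then $A(v,a)$ is low, and no cut is empty because some $b<a$ has $|b|=\infty$. If $|a|\ne\infty$, then the cut of $B(w,a)$ is empty if and only if $\mu(w)\ge|a|$. By (1), this happens for some successor $w$ of $v$ if and only if $\rho(v)>|a|$. This proves Claim 2.

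**The map $\theta$.** Put $s_0=A(0,\top)$, where $0$ is the vertex of $x$. So $s_0$ is low if and only if $\rho_x(0)\le|L|$. Let $T$ be the tree of all sequences
$$((s_1,n_1),\dots,(s_k,n_k)),\qquad k\ge0,\quad n_i\in\omega,\quad s_0\to s_1\to\dots\to s_k\text{ in }D^*.$$
We say that this node *ends at* $s_k$, and we give it the type of $s_k$. Regard $T$ as a digraph, with an edge from each node to each of its children.

The vertex set of $D^*$ does not depend on $(L,x)$, so $T$ is a subset of a fixed countable set of sequences. Fix an enumeration of that set, with the empty sequence first. The tree $T$ is infinite, because $s_0$ has a successor. Listing its nodes in order turns it into a digraph $x^*$ on $\omega$ with root $0$. Set
$$\theta(L,x)=(L,x^*).$$
Whether a given sequence belongs to $T$ depends on finitely many bits of $(L,x)$, so $\theta$ is Borel. Ranks and types play no part in the definition of $\theta$.

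**Proof of (a).** If $(L,x)\mathrel E(L,y)$, then the roots of the two trees have the same type. By the claims, two nodes of the same type have the same set of types among their children. Each of these types occurs among the children exactly $\aleph_0$ times, because of the coordinates $n_i$. So we can build a type-preserving isomorphism of the trees level by level. It gives an element of $G$ sending $x^*$ to $y^*$.

**Proof of (b).** There is nothing to prove if $|L|=\infty$, so let $L$ be a well-order. We show by induction on $a$ that, in $D^*$,
$$A(v,a)\text{ has rank}\le|a|\text{ if it is low, and rank }\infty\text{ if it is high.}\tag{2}$$

Suppose $A(v,a)$ is low. By Claim 2, each of its successors has a nonempty cut. By Claim 1, each of them therefore has a low successor $A(u,b)$ with $b<a$. By induction this vertex has rank at most $|b|<|a|$. So $A(v,a)$ has rank at most $|a|$, by (1).

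Suppose $A(v,a)$ is high. By Claim 2, it has a successor with empty cut. By Claim 1, all successors of that vertex are high, so by induction they have rank $\infty$. So $A(v,a)$ has rank $\infty$, by (1). This proves (2).

The children of a node ending at $s$ end at precisely the successors of $s$. By induction on $\alpha$, the node thus lies in $P_\alpha$ for $T$ if and only if $s$ lies in $P_\alpha$ for $D^*$. In particular, $\rho_{x^*}(0)$ is the rank of $s_0$. By (2), this is at most $|L|$ if and only if $s_0$ is low, that is, if and only if $\rho_x(0)\le|L|$. ∎

The passage from such a map to ideals is due to Becker [3]; see also [5, Proposition 2.4]. We include the argument.

**Lemma 3.** *$E$ is analytic, has Borel classes, and is idealistic. The same holds for $E\oplus F$, for every orbit equivalence relation $F$.*

*Proof.* By Lemma 2, $z\mathrel E z'$ if and only if $\theta(z')\in G\cdot\theta(z)$. So $E$ is analytic and its classes are Borel.

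For a class $C$ and a point $z\in C$, put
$$I_C=\{N\subseteq C:\{g\in G:g\cdot\theta(z)\in N\}\text{ is meager}\}.$$
This $\sigma$-ideal does not depend on $z$, by Lemma 2(a) and because right translations of $G$ preserve meagerness. By Lemma 2(b) we have $G\cdot\theta(z)\subseteq C$, so $C\notin I_C$. Disjoint Borel sets outside $I_C$ pull back to disjoint nonmeager Borel subsets of $G$, so $I_C$ is ccc. Finally, for Borel $S\subseteq X^2$, the set
$$S_I=\{z:\{g\in G:(z,g\cdot\theta(z))\in S\}\text{ is meager}\}$$
is Borel by [9, 16.1].

The same argument applies to $F$, with its own acting group and with $\theta$ the identity. All three properties pass to disjoint unions. ∎

## 4. Orbit equivalence relations below $E$

The category argument below is in the style of Effros [6].

**Lemma 4.** *Every orbit equivalence relation $R\le_B E$ is smooth.*

*Proof.* Let $R$ be induced by a Borel action of a Polish group $H$ on $Z$. Let $\pi:Z\to\mathrm{LO}$ be the first coordinate of a Borel reduction of $R$ to $E$. Then $\pi$ is invariant, and each of its fibers contains at most two orbits. Apply the Becker–Kechris theorem to the $\pi$-preimages of a countable basis. We may then assume that $Z$ is Polish and that the action and $\pi$ are continuous.

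Each orbit closure $K(z)=\overline{Hz}$ lies in a fiber of $\pi$, so it consists of at most two orbits. Consider the invariant set
$$M=\{z:Hz\text{ is meager in }K(z)\}.$$
Fix countable bases of nonempty open sets for $H$ and $Z$.

*The set $M$ and the open sets $HV$, for basic $V\subseteq Z$, separate the orbits.* Two orbits with different closures are separated by some $HV$. Two distinct orbits with the same closure $K$ partition $K$. By the zero–one law and the Baire category theorem, exactly one of them is meager in $K$. So $M$ separates them.

*The set $M$ is Borel.* First,
$$z\in M\iff Uz\text{ is nowhere dense in }K(z)\text{ for some basic }U\subseteq H.$$
The right side implies the left because countably many translates of $Uz$ cover $Hz$. Conversely, suppose $Hz$ is covered by closed nowhere dense subsets $N_n$ of $K(z)$. The closed sets $\{h:hz\in N_n\}$ cover $H$, so one of them contains a basic $U$.

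Next, $Uz$ is nowhere dense in $K(z)$ if and only if every basic $V$ that meets $Hz$ contains a basic $V'$ that meets $Hz$ and misses $Uz$. These quantifiers are countable, and conditions of the form "$V$ meets $Hz$" or "$V$ meets $Uz$" are open in $z$. So $M$ is Borel.

Thus countably many invariant Borel sets separate the orbits, and $R$ is smooth. ∎

## 5. Proofs of the theorems

*Proof of Theorem A.* The first sentence is Lemmas 1, 3 and 4. If $E$ were bireducible with an orbit equivalence relation $R$, then $R$ would be smooth, and $E\le_B R$ would be Borel. ∎

*Proof of Theorem B.* The use of $F\mapsto E\oplus F$ follows [5, Theorem 3.2]. Let $F\in\mathcal O$ have domain $Y$.

We first reprove the known fact [11, Proposition 2.9] that $\Delta\oplus F\le_B F$. By Silver's theorem there is an uncountable Borel set $Q\subseteq Y$ of pairwise inequivalent points. The Borel set $F\cap(Y\times Q)$ is the graph of a function $\sigma$ whose domain is the saturation $[Q]_F$. So $[Q]_F$ and $\sigma$ are Borel. Fix a Borel injection $j:2^\omega\sqcup Q\to Q$. The following map is a Borel reduction of $\Delta\oplus F$ to $F$:
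$$r\mapsto j(r)\quad(r\in2^\omega),\qquad y\mapsto j(\sigma(y))\quad(y\in[Q]_F),\qquad y\mapsto y\quad(y\in Y\setminus[Q]_F).$$

Now let $R$ be an orbit equivalence relation with $R\le_B E\oplus F$. The preimages of $X$ and $Y$ under a reduction are invariant Borel sets. They split $R$ as $R_1\oplus R_2$, where $R_1\le_B E$ and $R_2\le_B F$ are orbit equivalence relations. By Lemma 4, $R\le_B\Delta\oplus F\le_B F$. So for every orbit equivalence relation $R$,
$$R\le_B E\oplus F\ \Longrightarrow\ R\le_B F.\tag{3}$$

If $E\oplus F$ were bireducible with an orbit equivalence relation $R$, then (3) would give $E\le_B R\le_B F$. This is impossible, since $F$ is Borel and $E$ is not. With Lemma 3, this proves the first sentence of the theorem. In particular, $E\oplus F\in\mathcal I$.

If $F_1\le_B F_2$, then clearly $E\oplus F_1\le_B E\oplus F_2$. The converse follows from (3) with $R=F_1$ and $F=F_2$.

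Finally, Adams and Kechris [1] constructed $2^{\aleph_0}$ pairwise $\le_B$-incomparable Borel equivalence relations with countable classes. These are orbit equivalence relations by the Feldman–Moore theorem [7]. Each has uncountably many classes, since a Borel equivalence relation with countably many classes is comparable with every Borel equivalence relation. So they lie in $\mathcal O$, and their images in $\mathcal I$ are pairwise incomparable. ∎

**Remark.** The argument depends on $E$ not being Borel. It does not decide whether $\mathcal I$ contains a Borel relation, or whether Becker's particular relation $E_{\mathbb B}$ is bireducible with an orbit equivalence relation [5, Questions 4.2 and 4.3].

## References

1. S. Adams and A. S. Kechris, *Linear algebraic groups and countable Borel equivalence relations*, J. Amer. Math. Soc. 13 (2000), 909–943.
2. C. J. Ash and J. F. Knight, *Pairs of recursive structures*, Ann. Pure Appl. Logic 46 (1990), 211–234.
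3. H. Becker, *Idealistic equivalence relations*, unpublished notes, 2001; cited here as reported in [5] and [10].
4. H. Becker and A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, London Math. Soc. Lecture Note Series 232, Cambridge University Press, 1996.
5. F. Calderoni and L. Motto Ros, *Structural results on idealistic equivalence relations*, arXiv:2506.08217, 2025.
6. E. G. Effros, *Transformation groups and $C^*$-algebras*, Ann. of Math. 81 (1965), 38–55.
7. J. Feldman and C. C. Moore, *Ergodic equivalence relations, cohomology, and von Neumann algebras. I*, Trans. Amer. Math. Soc. 234 (1977), 289–324.
8. D. R. Hirschfeldt and W. M. White, *Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures*, Notre Dame J. Formal Logic 43 (2002), 51–64.
9. A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.
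10. B. Köksal, M. Lichman and S. Solecki, *Idealistic equivalence relations and the Lusin derivative*, arXiv:2609.21305, 2026.
11. L. Motto Ros, *On the complexity of the relations of isomorphism and bi-embeddability*, Proc. Amer. Math. Soc. 140 (2012), 309–323.
12. J. H. Silver, *Counting the number of equivalence classes of Borel and coanalytic equivalence relations*, Ann. Math. Logic 18 (1980), 1–28.
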